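# Toric embeddings of normal $A_k$-varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** A variety has property $A_k$ if any $k$ of its points lie in an affine open subset. Włodarczyk proved that every normal $A_2$-variety is a closed subvariety of a toric variety, and he conjectured that every normal $A_k$-variety is a closed subvariety of a toric $A_k$-variety. Hausen proved this for $\mathbb Q$-factorial varieties. We prove it for all normal varieties, in any characteristic. To a finite cover by quasi-projective open subsets we associate an explicit fan, which records how the members of the cover overlap and where their polarizations are Cartier. The variety embeds in the toric variety of this fan. The embedding can be chosen to detect all quasi-projective open subsets at once, and to be equivariant under a connected linear group. Finally, we show that the toric variety can be completed without losing property $A_k$.

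## 1. Introduction

Since Nagata [N58] constructed complete varieties which are not projective, there have been attempts to measure how far a variety is from being quasi-projective. One says that a variety has *property $A_k$* if any $k$ of its points lie in a common affine open subset. Quasi-projective varieties have this property for every $k$. The converse was proved by Kleiman [K66] for smooth complete varieties and, after work of Włodarczyk [W99], by Benoist [B13] for all normal varieties.

Property $A_2$ also has a geometric meaning. By Włodarczyk's embedding theorem [W93], a normal variety has it if and only if it is a closed subvariety of a toric variety. Thus both ends of the scale $A_2,A_3,\dots$ are described by ambient spaces: toric varieties at one end, open subsets of projective spaces at the other. In the same paper, Włodarczyk conjectured that the intermediate properties admit such a description too:

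> *For $k\ge 2$, every normal variety with property $A_k$ admits a closed embedding into a toric variety with property $A_k$.*

Hausen [H02] proved this for $\mathbb Q$-factorial varieties, and more generally when the affine neighbourhoods of $k$ points can be taken to be complements of Cartier divisors. His ambient toric variety is smooth. To my knowledge the general case has remained open. It cannot be reached with line bundles or smooth ambient spaces: for every $k$ there are normal $A_k$-varieties of positive dimension with no non-trivial line bundle and no non-constant function (Example 4.5).

In this article I prove the conjecture. I start from a finite cover of the variety by quasi-projective open subsets $U_1,\dots,U_r$, and I extend an ample divisor of each $U_j$ to a Weil divisor $L_j$. I then choose sections of the divisors $mL_j$ and $mL_j\pm L_i$ which are forced to vanish outside $U_j$. Their degrees define a toric variety, the *toric model* of the cover, which is glued from open subsets of $r$ projective toric varieties. This is explained in Sections 2–4.

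The main theorem (Theorem 5.1) shows that *a normal variety is a closed subvariety of its toric model, and that the model inherits property $A_k$ from the cover*. Moreover, the model is smooth at the $\mathbb Q$-factorial points of the variety, so Hausen's result for $\mathbb Q$-factorial varieties is a special case. For a suitable cover, every quasi-projective open subset of the variety is cut out by a quasi-projective open subset of the model.

In Section 6 I make the embedding equivariant under a connected linear algebraic group. In Section 7 I show that the model has a toric completion with property $A_k$.

The framework is not new. Homogeneous coordinates on toric varieties are due to Cox [C95]. Embeddings by means of multigraded algebras of sections, and sections of Weil divisors with affine non-vanishing loci, come from Hausen [H02], [H04]. What is new is the choice of the linear systems in Proposition 3.3.

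## 2. Finite sets and quasi-projective open subsets

In this section I reformulate property $A_k$ in terms of finite covers.

The ground field $K$ is algebraically closed, of any characteristic. Varieties are irreducible and separated, points are closed points, and toric varieties are normal. I use the dictionary between fans and toric varieties as in [CLS11], and I write $[r]=\{1,\dots,r\}$.

**Definition 2.1.** Let $X$ be a variety. Denote by $a(X)$ the supremum of the integers $k$ for which $X$ has property $A_k$. A **$k$-cover** of $X$ is a finite family $U_1,\dots,U_r$ of non-empty quasi-projective open subsets such that any $k$ points of $X$, distinct or not, lie in one of them.

**Lemma 2.2.** *A variety has property $A_k$ if and only if it has a $k$-cover. In particular, $A_k$ passes to locally closed subvarieties.*

*Proof.* If $X$ has property $A_k$, the sets $U^k$, with $U$ affine and open, cover $X^k$, and finitely many of them suffice. Conversely, a finite subset of a quasi-projective variety lies in an affine open subset. Finally, the non-empty traces of a $k$-cover on a locally closed subvariety form a $k$-cover of it. ∎

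Normal varieties have a preferred cover, thanks to the following result. It will be needed for the refinements of the conjecture, but not for the conjecture itself.

**Theorem 2.3** (Benoist [B13]). *A normal variety has only finitely many maximal quasi-projective open subsets.*

I call the family of these subsets the **canonical cover** of $X$. It is a $k$-cover for every integer $k\le a(X)$.

**Remark 2.4.** If a connected algebraic group $G$ acts on $X$, every member of the canonical cover is $G$-stable. Indeed, $G$ permutes these finitely many sets, so the stabilizer of each is a closed subgroup of finite index.

## 3. The linear systems of a cover

In this section I associate finitely many linear systems of Weil divisors to a cover, and I determine their base loci.

Let $X$ be a normal variety. For a Weil divisor $D$, put
$$H^0(D)=\{s\in K(X)^*:\operatorname{div}s+D\ge0\}\cup\{0\}.$$
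For a non-zero $s\in H^0(D)$, put
$$X_s=X\setminus\operatorname{Supp}(\operatorname{div}s+D),$$
and put $X_0=\emptyset$. The divisor $D$ will always be clear from the context.

One has $x\in X_s$ if and only if $s$ generates the stalk $\mathcal O_X(D)_x$. This can happen only if $D$ is Cartier at $x$. In all cases, the sections $s$ with $x\notin X_s$ form a linear subspace. Hence, for a subspace $V\subset H^0(D)$, the open set
$$X_V=\bigcup_{s\in V}X_s$$
is already the union of the $X_s$ over any spanning set of $V$.

**Lemma 3.1.** *Let $U\subset X$ be a non-empty quasi-projective open subset. There are a Weil divisor $L$ on $X$ and sections $s_1,\dots,s_p\in H^0(L)$ such that the sets $X_{s_a}$ are affine and have union $U$. One may assume that $L$ is Cartier at every point where it is $\mathbb Q$-Cartier. These properties pass to positive multiples of $L$.*

*Proof.* Choose an ample Cartier divisor $H$ on $U$, with non-zero sections $s_a$ whose non-vanishing loci $U_{s_a}$ are affine and cover $U$. Let $\overline H$ be the closure of $H$ in $X$, and let $B$ be the sum of the prime divisors contained in $X\setminus U$. Put $L=\overline H+cB$. For $c$ large, each $\operatorname{div}s_a+L$ is effective and contains every component of $B$.

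The complement of a non-empty affine open subset of a variety is a union of prime divisors [EGA, 21.12.7]. A prime divisor in $X\setminus U_{s_a}$ either meets $U$ or is a component of $B$. In both cases it occurs in $\operatorname{div}s_a+L$. Therefore $X_{s_a}=U_{s_a}$.

For a multiple $nL$, use the sections $s_a^n$. The Cartier loci of the divisors $n!\,L$ form an increasing sequence of open sets, which is eventually constant. Replacing $L$ by $n!\,L$ with $n$ large gives the second assertion. ∎

Let $e_1,\dots,e_r$ be the standard basis of $\mathbb Z^r$.

**Definition 3.2.** A **system of blocks** consists of an integer $m\ge2$ and of non-zero finite-dimensional vector spaces
$$E_j,\quad F_j,\quad W^+_{ji},\quad W^-_{ji}\qquad(i,j\in[r]),$$
called **blocks**. Their **degrees** in $\mathbb Z^r$ are
$$\deg E_j=\deg F_j=me_j,\qquad \deg W^\pm_{ji}=me_j\pm e_i.$$

Now let $U_1,\dots,U_r$ be a $2$-cover of $X$. Choose a divisor $L_j$ for each $U_j$ by Lemma 3.1, and let $C_j$ be the open set on which $L_j$ is Cartier. It contains $U_j$. For $d\in\mathbb Z^r$, write $L(d)=\sum d_jL_j$.

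**Proposition 3.3.** *There is a system of blocks, each block of degree $d$ being a subspace of $H^0(L(d))$, such that:*

1. *$X_{E_j}=X_{F_j}=U_j$ and $X_{W^\pm_{ji}}=U_j\cap C_i$;*
2. *$E_j$ has a basis formed by sections $s$ for which $X_s$ is affine and the algebra $K[X_s]$ is generated by the quotients $f/s$, with $f\in F_j$.*

*Proof.* Fix $j$, and let $s$ run through the sections of $L_j$ given by Lemma 3.1. Let $D$ be a Weil divisor and $g$ a non-zero section of $\mathcal O_X(D)$ over $X_s$. Then
$$\operatorname{div}(gs^m)+mL_j+D=(\operatorname{div}g+D)+m(\operatorname{div}s+L_j).$$
For all large $m$, this divisor is effective and contains every component of $X\setminus X_s$. So $gs^m\in H^0(mL_j+D)$, and $X_{gs^m}$ is the set of points *of $X_s$* at which $g$ generates $\mathcal O_X(D)$.

We apply this to finitely many $g$, with one value of $m$ for all of them and for all $j$.

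- Let $E_j$ be spanned by the sections $s^m$.
- Take $D=0$. Let $F_j$ be spanned by the $gs^m$, where $g$ runs through a finite set of non-zero algebra generators of $K[X_s]$ containing $1$.
- Take $D=\pm L_i$. Let $W^\pm_{ji}$ be spanned by the $gs^m$, where $g$ runs through a finite set of non-zero generators of the coherent sheaf $\mathcal O_X(D)$ on the affine set $X_s$.

At a point of $X_s\cap C_i$, the stalk of $\mathcal O_X(\pm L_i)$ is free of rank one, so one of the chosen generators generates it. At a point of $X_s\setminus C_i$ none does. This proves (1). For (2), extract a basis from the sections $s^m$. ∎

**Remark 3.4.** A combination of the $L_j$ may be Cartier at points where none of its terms is, and these points vary with the combination. This is the difficulty in working with Weil divisors. It disappears here because the chosen sections of $mL_j\pm L_i$ vanish outside $U_j$, while on $U_j$ this divisor is Cartier exactly where $L_i$ is.

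## 4. Construction of the toric models

In this section I build a toric variety from a system of blocks and a set of *types*. The construction is combinatorial and does not involve $X$.

Choose a basis of each block, and let $(t_b)_{b\in\Lambda}$ be the disjoint union of these bases, regarded as independent variables. The polynomial ring $S=K[t_b:b\in\Lambda]$ is graded by $\mathbb Z^r$. Since $m\ge2$, the degree of each variable has positive coordinate sum. Hence $S_0=K$.

Let $Q:\mathbb Z^\Lambda\to\mathbb Z^r$ be the degree map, and put
$$M=\ker Q,\qquad N=\operatorname{Hom}(M,\mathbb Z),\qquad T=\operatorname{Spec}K[M].$$
Let $v_b\in N$ be the restriction to $M$ of the $b$-th coordinate. For $P\subset\Lambda$, put
$$\sigma_P=\operatorname{cone}(v_b:b\notin P),\qquad Z_P=\operatorname{Spec}K[\sigma_P^\vee\cap M].$$
Thus $K[Z_P]$ is spanned by the Laurent monomials of degree $0$ in which only the variables indexed by $P$ may have negative exponents. The *support* of a monomial is the set of indices of the variables occurring in it.

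**Definition 4.1.** A **type** is a pair $(J,C)$ with $\emptyset\ne J\subset C\subset[r]$. Its blocks are
$$E_j,\quad F_j,\quad W^\pm_{ji}\qquad(j\in J,\ i\in C).$$
A subset $P\subset\Lambda$ **has type** $(J,C)$ if it meets the basis of each of these blocks and of no other block. A non-empty set of types is **$k$-intersecting** if any $k$ of its members $(J_1,C_1'),\dots,(J_k,C_k')$ satisfy $J_1\cap\dots\cap J_k\neq\emptyset$.

The degrees were chosen for the sake of the following lemma.

**Lemma 4.2.** *If $P$ has type $(J,C)$ and $j\in J$, there is a monomial with support exactly $P$ whose degree is a positive multiple of $e_j$.*

*Proof.* The degree of $\prod_{b\in P}t_b$ is a combination of the $e_i$ with $i\in C$. For each $i\in C\setminus\{j\}$, the set $P$ contains variables of both degrees $me_j+e_i$ and $me_j-e_i$. Multiplying by a power of one of them cancels the $i$-th coordinate, and changes no other coordinate except the $j$-th. Once the degree is a multiple of $e_j$, multiply by a large power of a variable of $P$ belonging to $E_j$. ∎

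**Proposition 4.3.** *Let $\mathcal T$ be a $2$-intersecting set of types. The cones $\sigma_P$, for $P$ of type in $\mathcal T$, form together with their faces a fan in $N_{\mathbb R}$. Let $Z$ be its toric variety, and let $Z_j$ be the union of those charts $Z_P$ whose type $(J,C)\in\mathcal T$ has $j\in J$. Then:*

1. *$Z_j$ is an invariant open subset of a projective toric variety $Y_j$;*
2. *if $\mathcal T$ is $k$-intersecting, the non-empty $Z_j$ form a $k$-cover of $Z$;*
3. *if $P$ has type $(J,[r])$, then $Z_P$ is smooth.*

*Proof.* Put
$$R_j=\bigoplus_{d\ge0}S_{de_j},\qquad Y_j=\operatorname{Proj}R_j.$$
The ring $R_j$ is the algebra of the lattice points of a rational polyhedral cone, so it is finitely generated and normal. Its part of degree zero is $K$. Hence $Y_j$ is a normal projective variety.

If $\mu\in R_j$ is a monomial of positive degree with support $P$, then the affine open set $D_+(\mu)$ is $\operatorname{Spec}S[\mu^{-1}]_0=Z_P$. The set $\Lambda$ has type $([r],[r])$, so Lemma 4.2 shows that $Z_\Lambda=T$ is one of these open sets. Therefore $Y_j$ is a toric variety with torus $T$. By the same lemma, its fan contains $\sigma_P$ whenever $P$ has a type $(J,C)$ with $j\in J$.

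In particular, the cones of the statement are strictly convex. As $\mathcal T$ is $2$-intersecting, any two of them belong to the fan of a common $Y_j$, so they meet along a common face. They therefore define a fan, and (1) holds.

For (2), place each of $k$ given points in a chart $Z_P$, and choose an index $j$ common to the $k$ types. All the points lie in $Z_j$, which is quasi-projective by (1).

In the situation of (3), the degrees of the variables in $P$ generate $\mathbb Z^r$, because $e_i=(me_j+e_i)-me_j$. So every vector of $\mathbb Z^{\Lambda\setminus P}$ extends to an element of $M$. Dually, the $v_b$ with $b\notin P$ are part of a basis of $N$. ∎

**Definition 4.4.** The variety $Z$ is the **toric model** of the system of blocks and of $\mathcal T$.

**Example 4.5.** Let $k\ge2$ and $r=k+1$. Take all blocks one-dimensional, and let $\mathcal T$ consist of the $r$ types
$$J=C=[r]\setminus\{i\}.$$
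Each is the type of exactly one subset $P_i\subset\Lambda$. The set $\mathcal T$ is $k$-intersecting, so $Z$ has property $A_k$. Its dimension is $|\Lambda|-r>0$.

Every $b\in\Lambda$ lies outside some $P_i$. A character which is regular on $Z$ therefore belongs to $S_0$, so $K[Z]=K$.

A line bundle on $Z$ is given by vectors $u_i\in M$ which agree on the intersections of the cones $\sigma_{P_i}$. Define $u\in\mathbb Z^\Lambda$ by letting its $b$-th coordinate be $\langle u_i,v_b\rangle$, for any $i$ with $b\notin P_i$. Then $u-u_i$ is supported on $P_i$, so the $i$-th coordinate of $Q(u)$ vanishes. This holds for all $i$. Hence $u\in M$, and the line bundle is trivial.

Thus $Z$ has no non-zero effective Cartier divisor. It is not quasi-projective, and it embeds in no smooth variety.

**Remark 4.6.** Lemma 4.2 says that $e_j$ lies in the relative interior of the cone spanned by the degrees of $P$. The principle that overlapping relative interiors of such cones correspond to a fan is the Gale duality of Berchtold and Hausen [BH04].

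## 5. A normal variety as a subvariety of its toric model

In this section I associate a toric model to a cover, and I prove the embedding theorem.

Let $X$ be a normal variety with a $2$-cover $U_1,\dots,U_r$. Take the blocks of Proposition 3.3, using for $E_j$ a basis as in part (2) of that proposition. To a point $x\in X$ associate the type given by
$$J(x)=\{j:x\in U_j\},\qquad C(x)=\{i:x\in C_i\}.$$
Let $\mathcal T$ be the set of these types. It is $k$-intersecting exactly when the $U_j$ form a $k$-cover. In particular, it defines a toric model $Z$.

**Theorem 5.1.** *There is a closed embedding $\iota:X\to Z$ such that:*

1. *$\iota(U_j)\subset Z_j$ for every $j$;*
2. *whenever $U_1,\dots,U_r$ is a $k$-cover of $X$, the family $Z_1,\dots,Z_r$ is a $k$-cover of $Z$;*
3. *$Z$ is smooth at $\iota(x)$ if $X$ is $\mathbb Q$-factorial at $x$, and $Z$ is smooth if $X$ is $\mathbb Q$-factorial.*

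*Proof.* For $b\in\Lambda$, let $s_b\in K(X)$ be the section corresponding to $t_b$. Put
$$D_b=\operatorname{div}s_b+L(\deg t_b)\ge0,\qquad X_P=X\setminus\bigcup_{b\in P}\operatorname{Supp}D_b.$$
For $u\in M$, the rational function $s^u=\prod s_b^{u_b}$ satisfies
$$\operatorname{div}s^u=\sum_bu_bD_b,\tag{$*$}$$
since $Q(u)=0$. For $x\in X$, put $P(x)=\{b:x\notin\operatorname{Supp}D_b\}$. By Proposition 3.3(1), this set has type $(J(x),C(x))$.

*Construction of $\iota$.* Let $P$ have type in $\mathcal T$, and let $u\in\sigma_P^\vee\cap M$. By $(*)$, the function $s^u$ has no pole on $X_P$. Since $X$ is normal, it is regular there. The assignment $t^u\mapsto s^u$ thus defines a morphism $X_P\to Z_P$.

These morphisms all extend the same morphism $X_\Lambda\to T$. As $Z$ is separated, they agree on overlaps. Their domains cover $X$, because $x\in X_{P(x)}$. We obtain a morphism $\iota:X\to Z$ with $\iota(x)\in Z_{P(x)}$, which gives (1).

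*One has $\iota^{-1}(Z_P)=X_P$.* Let $P$ have type $(J,C)\in\mathcal T$, and suppose that $\iota(x)\in Z_P$. Choose $j\in J\cap J(x)$. By Lemma 4.2, after taking powers, there are monomials $t^\alpha$ and $t^\beta$ of the same degree, with supports $P$ and $P(x)$ respectively.

The quotient $t^{\beta-\alpha}$ is regular on $Z_P$, so $s^{\beta-\alpha}$ is regular at $x$. The divisors $D_b$ with $b\in P(x)$ miss $x$. Hence, by $(*)$, the divisor of $s^{\beta-\alpha}$ near $x$ is
$$-\sum_{b\in P}\alpha_bD_b.$$
It is effective near $x$, and all the $\alpha_b$ in the sum are positive. So no $D_b$ with $b\in P$ passes through $x$, that is, $x\in X_P$.

*The morphism $X_P\to Z_P$ is a closed embedding.* Choose $j\in J$, and an index $c\in P$ from the block $E_j$. By Lemma 4.2 there is a monomial $t^\alpha$ with support $P$ and degree $dme_j$, for some $d>0$. The function $h=s^\alpha/s_c^d$ is regular on the affine variety $X_{s_c}$, and by $(*)$ its non-vanishing locus there is $X_P$. So $X_P$ is affine, with
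$$K[X_P]=K[X_{s_c}][h^{-1}].$$
By Proposition 3.3(2), this algebra is generated by the images of the Laurent monomials
$$t_c^d/t^\alpha\qquad\text{and}\qquad t_b/t_c\quad(b\text{ in the block }F_j).$$
All of them belong to $K[Z_P]$. Hence $K[Z_P]\to K[X_P]$ is surjective.

The charts $Z_P$ cover $Z$, so $\iota$ is a closed embedding. Assertion (2) follows from Proposition 4.3(2). If $X$ is $\mathbb Q$-factorial at $x$, then $C(x)=[r]$ by the choice of the $L_i$, so (3) follows from Proposition 4.3(3). ∎

Together with Lemma 2.2, the theorem proves Włodarczyk's conjecture.

**Corollary 5.2.** *Let $k\ge2$. A normal variety has property $A_k$ if and only if it admits a closed embedding into a toric variety with property $A_k$.*

The canonical cover gives more.

**Corollary 5.3.** *Every normal $A_2$-variety $X$ is a closed subvariety of a toric variety $Z$ such that $a(Z)=a(X)$, and such that the quasi-projective open subsets of $X$ are exactly the traces of the quasi-projective open subsets of $Z$.*

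*Proof.* Apply Theorem 5.1 to the canonical cover. Part (2) gives $a(Z)\ge a(X)$, and Lemma 2.2 gives the opposite inequality. A quasi-projective open subset $U\subset X$ lies in some $U_j$, so it is the trace of $Z_j\setminus(X\setminus U)$. Conversely, a closed subvariety of a quasi-projective variety is quasi-projective. ∎

**Example 5.4.** The variety $Z$ of Example 4.5 has $a(Z)=k$. Indeed, choose a point in the closed orbit of each of its $k+1$ charts. If these points lay in an affine open subset, they would lie in a member of the canonical cover. That member is invariant under the torus by Remark 2.4, so it would contain every chart. But $Z$ is not quasi-projective.

Therefore, for each $k\ge 2$, there are varieties with $a(X)=k$ for which the toric variety of Corollary 5.2 is necessarily singular.

## 6. Group actions

In this section I show that the embedding can be made equivariant. This extends to the present setting the equivariant embedding theorems of Sumihiro [S74] and Hausen [H02].

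I use two standard facts about a connected linear algebraic group $G$ (see [S74], [Br18]). First, every line bundle on a normal $G$-variety has a positive power which is $G$-linearizable. Second, the space of global sections of a linearized bundle is a union of finite-dimensional rational $G$-modules.

**Theorem 6.1.** *Suppose that a connected linear algebraic group $G$ acts on the normal $A_2$-variety $X$. Then the embedding of Corollary 5.3 can be chosen so that the action extends to an algebraic action of $G$ on $Z$.*

*Proof.* The members $U_j$ of the canonical cover are $G$-stable, by Remark 2.4. After replacing each $L_j$ by a multiple, we may linearize its restriction to the smooth locus $X_{\rm reg}$. The complement of $X_{\rm reg}$ has codimension at least two. Taking tensor products therefore gives an action of $G$ on the graded algebra
$$\bigoplus_{d\in\mathbb Z^r}H^0(L(d)).$$
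It satisfies $X_{g\cdot s}=gX_s$. The sets $C_i$ are $G$-stable, because $gL_i$ is linearly equivalent to $L_i$.

Replace each block of Proposition 3.3 by the finite-dimensional $G$-module which it generates. Property (1) of that proposition persists, since the open sets involved are $G$-stable. Property (2) persists as well: the new $E_j$ is spanned by translates of the old basis vectors, and each translate has the required property with respect to the new $F_j$. Construct $Z$ and $\iota$ from these blocks.

The group $G$ now acts on $S$, preserving the grading and the span of the variables of each block. So it acts on every $Y_j$. Let us check that $Z_j\subset Y_j$ is stable.

Fix a type $(J,C)\in\mathcal T$ with $j\in J$. Let $I\subset S$ be the product of the ideals generated by its blocks. This is a $G$-stable monomial ideal. A monomial lies in $I$ if and only if its support $P'$ contains a set $P$ of type $(J,C)$. If such a monomial $\mu$ lies in $R_j$, then $D_+(\mu)=Z_{P'}\subset Z_P$. Conversely, by Lemma 4.2, each $Z_P$ of this type equals $D_+(\mu)$ for some monomial $\mu\in I\cap R_j$. So the union of these $Z_P$ is the complement in $Y_j$ of the zero set of $I\cap R_j$, which is $G$-stable. Taking the union over the types shows that $Z_j$ is stable.

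The actions on the various $Z_j$ induce the same action on $K(Z)$, the field of quotients of homogeneous elements of $S$ of equal degree. As $Z$ is separated, they glue to an action on $Z$. Finally, $\iota$ is equivariant because the homomorphism $t_b\mapsto s_b$ of graded algebras is. ∎

## 7. Complete toric models

In this section I complete the toric model while keeping property $A_k$.

I use two known results.

- Every toric variety is an invariant open subset of a complete toric variety [S74].
- If a proper morphism of varieties $\Gamma\to V$ is an isomorphism over a non-empty open subset $U$, there is a coherent ideal on $V$, trivial on $U$, whose blow-up factors through $\Gamma$ [RG71, I, 5.7.12].

The second one has the following toric form.

**Lemma 7.1.** *Let $V$ and $Y$ be complete toric varieties with the same torus, having a common non-empty invariant open subset $U$. There is an invariant ideal on $V$, trivial on $U$, whose normalized blow-up maps to $Y$ by a morphism extending the identity of $U$.*

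*Proof.* Apply the second result to the closure of the diagonal of $U$ in $V\times Y$. We get an ideal $\mathcal I$, trivial on $U$, and a morphism $\rho:\operatorname{Bl}_{\mathcal I}V\to Y$. Let $\mathcal J$ be the sum of the translates of $\mathcal I$ by the torus. On an invariant affine chart $V_\sigma$, it is generated by the characters which occur in sections of $\mathcal I$.

For a lattice point $v\in\sigma$, let $\nu_v$ be the monomial valuation defined by $v$. Then $\nu_v(\mathcal I)=\nu_v(\mathcal J)$. Denote this number by $h(v)$. The fan of the normalized blow-up of $\mathcal J$ subdivides $\sigma$ into the domains of linearity of $h$. We must show that each cone $\gamma$ of this subdivision lies in a cone of the fan of $Y$.

Over $V_\sigma$, cover $\operatorname{Bl}_{\mathcal I}V$ by open sets $D_+(f)$, with $f$ a section of some power $\mathcal I^n$, each mapped by $\rho$ into a single invariant affine chart of $Y$. The centre of $\nu_v$ lies in $D_+(f)$ if and only if $\nu_v(f)=nh(v)$.

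Take a lattice point $v_0$ in the relative interior of $\gamma$. Choose one of these sets $D_+(f)$ containing the centre of $\nu_{v_0}$, and a chart $Y_\tau$ containing its image. Some character $\chi^u$ occurring in $f$ satisfies $\langle u,v_0\rangle=nh(v_0)$. The function $\langle u,\cdot\rangle-nh$ is linear and non-negative on $\gamma$, and it vanishes at $v_0$. So it vanishes on $\gamma$.

Hence $\nu_v(f)=nh(v)$ for every lattice point $v\in\gamma$. The centre of $\nu_v$ on $Y$ then lies in $Y_\tau$, which means that $v\in\tau$. Thus $\gamma\subset\tau$. ∎

**Theorem 7.2.** *The toric model $Z$ of Theorem 5.1 is an invariant open subset of a complete toric variety $\overline Z$ which has property $A_k$ whenever $Z_1,\dots,Z_r$ is a $k$-cover of $Z$.*

*Proof.* Start from any toric completion $V$ of $Z$. Put $H_j=Z\setminus Z_j$, and let $\overline H_j$ be its closure in $V$.

*First step: separating the closures.* Let $I\subset[r]$ be such that $\bigcap_{j\in I}H_j=\emptyset$. The sum of the ideals of the $\overline H_j$, for $j\in I$, is invariant and trivial on $Z$. Take its normalized blow-up.

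Near any point of the new variety, the pulled-back ideal is generated by a local section $f$ of the ideal of a single $\overline H_j$. On the intersection of that neighbourhood with $Z$, the function $f$ is invertible. So the neighbourhood misses $H_j$, and hence its closure. Therefore the new closures of the $H_j$, for $j\in I$, have empty intersection.

Further blow-ups outside $Z$ preserve this property. After treating every such $I$, we may assume that
$$\bigcap_{j\in I}\overline H_j\neq\emptyset\quad\Longrightarrow\quad\bigcap_{j\in I}H_j\ne\emptyset.$$
Put $V_j=V\setminus\overline H_j$, so that $V_j\cap Z=Z_j$.

Suppose that the $Z_j$ form a $k$-cover, and let $p_1,\dots,p_k\in V$. For each $l$, choose a point $z_l\in Z$ which lies in every $H_j$ whose closure contains $p_l$. Some $Z_j$ contains all the $z_l$. Then $V_j$ contains all the $p_l$.

*Second step: making each $V_j$ quasi-projective.* By Proposition 4.3, $Z_j$ is open in the projective toric variety $Y_j$. Lemma 7.1 gives a normalized blow-up $Y_j'$ of $Y_j$ which still contains $Z_j$ and which maps to $V$. It is projective.

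A second application of the lemma gives an invariant ideal $\mathcal J_j$ on $V$, trivial on $Z_j$, whose normalized blow-up $B_j$ maps to $Y_j'$. The composite $B_j\to Y_j'\to V$ is projective, so $B_j\to Y_j'$ is projective. Hence $B_j$ is a projective variety.

The ideal $\mathcal J_j$ on $V_j$ and the unit ideal on $Z$ agree on $V_j\cap Z=Z_j$. They define an invariant closed subscheme of $V_j\cup Z$. Let $\mathcal J_j'$ be the ideal of its schematic closure in $V$. This ideal is invariant, trivial on $Z$, and equal to $\mathcal J_j$ on $V_j$.

Let $\pi:\overline Z\to V$ be the normalized blow-up of $\mathcal J_1'\cdots\mathcal J_r'$. Then $\overline Z$ is a complete toric variety containing $Z$. The open set $\pi^{-1}(V_j)$ is projective over an open subset of $B_j$, so it is quasi-projective. By the first step, these sets form a $k$-cover of $\overline Z$. ∎

Applying this to the canonical cover gives the final form of the result.

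**Corollary 7.3.** *Every normal $A_2$-variety $X$ is a locally closed subvariety of a complete toric variety $\overline Z$ with $a(\overline Z)=a(X)$. In particular, for $k\ge2$, a complete normal variety has property $A_k$ if and only if it is a closed subvariety of a complete toric variety with property $A_k$.*
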